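# Oscillatory motions in the restricted isosceles three-body problem: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paradela and Terracini proved that, for almost every angular momentum, the restricted isosceles three-body problem has multibump solutions and realizes all sixteen combinations of past and future final motions. We give a short, self-contained proof by shooting and comparison. It also gives more: the exceptional angular momenta have no accumulation point.

## 1. Introduction

Two primaries of mass $1/2$ move on a line along a regularized collision orbit. Their distance from the centre of mass is
$$\rho(t)=\cos^2(u/2),\qquad t=u+\sin u .$$
This is the parametrization of [6, 10] with time shifted by $\pi$, so that the primaries are farthest apart at $t=0$. A massless body moves in the perpendicular plane through the centre of mass according to
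$$\ddot q=-\frac{q}{D^3},\qquad D=\sqrt{r^2+\rho^2},\quad r=|q|. \tag{1}$$
Its angular momentum $G$ is conserved, and
$$\ddot r=F(r,t):=\frac{G^2}{r^3}-\frac{r}{D^3}. \tag{2}$$

Following Chazy [2], as $t\to+\infty$ or $t\to-\infty$ a solution is called

- *hyperbolic* if $r\to\infty$ and $|\dot r|\to c>0$;
- *parabolic* if $r\to\infty$ and $\dot r\to0$;
- *bounded* if $\limsup r<\infty$;
- *oscillatory* if $\liminf r<\limsup r=\infty$.

A solution that is parabolic in both directions is *homoclinic* to infinity.

### Previous results

Oscillatory motions were found by Sitnikov [11] and related to symbolic dynamics by Alekseev [1] and Moser [9]. For (2), Guardia, Paradela, Seara and Vidal [6, Theorem 1.2] proved that all sixteen combinations of past and future types occur when $|G|$ is large. They did so by computing an exponentially small splitting of separatrices.

Paradela and Terracini [10, Theorems 1.4 and 1.5] extended this to almost every $G$, as a consequence of a multibump theorem. To my knowledge this is the best previous result, and theirs is the only proof. It uses a renormalized action functional, a constrained mountain pass argument, Struwe's monotonicity trick, Hofer's degree theorem, a parabolic lambda lemma, and the splitting theorem of [6]. More recently, Chen and Yu [3] obtained symmetric doubly parabolic orbits by minimization in restricted problems with collision-free primaries.

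### Results

**Theorem 1.** *There is a set $\mathcal C\subset\mathbb R$ with no accumulation point in $\mathbb R$ such that, for every $G\notin\mathcal C\cup\{0\}$, equation (2) has solutions with each of the sixteen combinations of past and future types.*

**Theorem 2.** *For every $G\notin\mathcal C\cup\{0\}$ there is an even homoclinic solution $h$ with the following property. Let $\varepsilon>0$, and let $N\in2\pi\mathbb N$ be sufficiently large. Then there is $L>2N$ such that, for every nonempty finite, one-sided or two-sided sequence $t_j\in2\pi\mathbb Z$ with $t_{j+1}-t_j\ge L$, some solution $r:\mathbb R\to(0,\infty)$ of (2) satisfies:*

1. *$|r(t)-h(t-t_j)|+|\dot r(t)-\dot h(t-t_j)|<\varepsilon$ whenever $|t-t_j|\le N$;*
2. *$r>1/\varepsilon$ and $|\dot r|<\varepsilon$ at all other times.*

*If the sequence has a last term, the future type can be prescribed to be parabolic or hyperbolic. Independently, the same holds for the past if it has a first term.*

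These contain the two main theorems of [10]. Section 6 compares the formulations of the second one.

**What is new.** The proof uses none of the machinery listed above and no result of [6] or [10]. The key step is a sign computation at $G=0$ (Lemma 6), which replaces the exponentially small splitting at large $G$.

The exceptional set also improves from a null set to a locally finite one. In particular, both theorems hold for all sufficiently small $G\neq0$. Combined with the result of [6] quoted above, Theorem 1 gives all sixteen combinations for **all but finitely many** $G$. I do not prove that $\mathcal C$ is empty.

**Borrowed ideas.** Analytic continuation in $G$, and gluing by matching velocities, follow [10]. Reversibility and the use of passage time and speed as coordinates are classical [1, 9]. The parabolic solutions in Lemma 3 form McGehee's stable manifold [7], which we construct directly. Identity (8) is a non-perturbative analogue of the Melnikov integral, used for the Sitnikov problem in [4].

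### Preliminaries

The function $\rho$ is even and $2\pi$-periodic, takes values in $[0,1]$, and is analytic on $(-\pi,\pi)$. It decreases on $[0,\pi]$, where $u\le t$. Since $2<\pi/2+1$, we have $\rho\ge1/2$ on $[0,2]$. Moreover $\rho^2$ is $C^1$, with
$$\tfrac{d}{dt}\rho^2=-\tfrac12\sin u. \tag{3}$$

The equations are continuous in $t$ and analytic in the other variables, locally uniformly in $t$. Hence solutions depend analytically on initial values and on $G$ (see [5]). They also depend analytically on the initial time when it lies in $(-\pi,\pi)$. A *Jacobi field* is a solution of the linearized equation $\ddot\xi=F_r\,\xi$.

We use the **Poincaré–Miranda theorem** [8]: a continuous map $\prod_{i=1}^n[a_i,b_i]\to\mathbb R^n$ has a zero if, for each $i$, its $i$-th component has opposite signs on the faces $x_i=a_i$ and $x_i=b_i$.

## 2. Far from the primaries

**Lemma 3.** *Given $G_0>0$, there are $R>0$ and an analytic function $V(a,G)$, defined for $a>R$ and $|G|<G_0$, with the following properties. For $|G|<G_0$ we have $F<0<F_r$ on $r\ge R$, and:*

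**(a)** *The solution with $r(0)=a>R$ and $\dot r(0)=y$ has $\dot r>0$ on $[0,\infty)$ if and only if $y\ge V(a,G)$. It is parabolic if $y=V$ and hyperbolic if $y>V$.*

**(b)** *A Jacobi field $\xi$ along this parabolic solution tends to $0$ as $t\to\infty$ if and only if $\dot\xi(0)=\partial_aV\cdot\xi(0)$.*

**(c)** *For $a,b>R$ and $T>0$ there is a unique solution $r>R$ on $[0,T]$ with $r(0)=a$ and $r(T)=b$. Its initial velocity $V_T(a,b)$ is continuous in $(a,b)$ and tends to $V(a,G)$, locally uniformly, as $T\to\infty$.*

*Proof. Parabolic solutions.* Put $s=t+\tau$ and $p=(9/2)^{1/3}s^{2/3}$, so that $\ddot p=-p^{-2}$ and $2p^{-3}=4/(9s^2)$. The function $\varphi=p-G^2/2+w$ solves (2) if
$$\ddot w-\frac{4}{9s^2}\,w=n(t,w):=F(p-G^2/2+w,\,t)+p^{-2}-2p^{-3}w .$$

Keep $t\ge0$ real, but allow complex parameters with $\operatorname{Re}\tau>\tau_0$ and $|G|<G_0$, where $\tau_0$ is large. For large complex $r$,
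$$F=G^2r^{-3}-r^{-2}(1+\rho^2r^{-2})^{-3/2}=-r^{-2}+G^2r^{-3}+O(|r|^{-4}).$$
The terms of order $p^{-2}$ and $p^{-3}$ in $n$ therefore cancel. So $n$ is holomorphic in $(w,\tau,G)$ and is $O(|s|^{-8/3})$ for $|w|\le2$. By Cauchy's estimate, the same bound holds for $\partial_wn$ when $|w|\le1$.

The homogeneous equation has the solutions $s^{4/3}$ and $s^{-1/3}$. It thus suffices to solve
$$w(t)=\frac35\int_t^\infty\big(\tilde s^{4/3}s^{-1/3}-s^{4/3}\tilde s^{-1/3}\big)\,n(\tilde t,w(\tilde t))\,d\tilde t,\qquad \tilde s=\tilde t+\tau .$$
Consider the continuous functions $w(t,\tau,G)$ that are holomorphic in $(\tau,G)$ and satisfy $\sup|w|\le1$. Since $|\tilde s|\ge|s|$, the right side is $O((\operatorname{Re}s)^{-2/3})$ on this set, and its Lipschitz constant is $O(\tau_0^{-2/3})$. It is therefore a contraction for large $\tau_0$.

For real parameters the fixed point is real. Differentiating the integral in $t$, and using Cauchy's estimate in $\tau$, we get
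$$\varphi=p+O(1),\qquad \dot\varphi=\dot p+O(s^{-5/3}),\qquad \partial_\tau\varphi=\dot p+O(s^{-2/3}). \tag{4}$$
Here $\dot p$ is a positive multiple of $s^{-1/3}$. So for large $\tau$, both $\dot\varphi$ and $\partial_\tau\varphi$ are positive on $t\ge0$ and tend to $0$.

For $R$ large and $a>R$, we can thus solve $\varphi(0,\tau,G)=a$ analytically for $\tau$. Define $V(a,G)=\dot\varphi(0,\tau,G)$. Enlarge $R$ so that $F<0<F_r$ on $r\ge R$.

*Comparison.* For $r<R$, replace $F(r,t)$ by $F(R,t)$. The modified force is bounded, negative, Lipschitz and nondecreasing in $r$, so its solutions are global and concave. Suppose two of them start at the same point with velocities differing by $\delta>0$. Their difference $d$ is convex as long as it is nonnegative, so
$$\dot d(t)\ge\delta,\qquad d(t)\ge\delta t\qquad(t\ge0). \tag{5}$$

(a) Compare with $\varphi$. If $y>V$, then $\dot r$ decreases to a limit of at least $y-V$. If $y<V$, the modified solution eventually has $\dot r<0$. The true and modified solutions agree as long as $\dot r>0$, so (a) follows.

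(b) The Jacobi field $\partial_\tau\varphi$ tends to $0$ and satisfies the stated condition. The field with initial data $(0,1)$ does neither, since $F_r>0$ makes it at least $t$. These two fields form a basis.

(c) By (5), the map $\dot r(0)\mapsto r(T)$ is an increasing homeomorphism of $\mathbb R$, and it depends continuously on $a$. This gives existence, uniqueness and continuity for the modified equation. By concavity $r\ge\min(a,b)>R$, so $r$ solves (2). Finally, (5) and (4) give
$$|V_T(a,b)-V(a,G)|\le \frac{|b-\varphi(T)|}{T}=O(T^{-1/3}).\qquad\square$$

## 3. Shooting from the pericentre

For $\theta$ near $0$, $v>0$ and $G\in\mathbb R$, consider the solution of (1) with
$$q(\theta)=(G/v,\,0),\qquad \dot q(\theta)=(0,\,v).$$
It has angular momentum $G$, and the family is regular at $G=0$. Write $r(t;\theta,v,G)=|q(t)|$. Since $\rho$ is even,
$$r(-t;\theta,v,G)=r(t;-\theta,v,G). \tag{6}$$

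We use the energy computed as if $\rho$ were always $1$:
$$E=\frac{|\dot q|^2}{2}-\frac1{\sqrt{r^2+1}},\qquad \dot E=-r\dot r\,\big(D^{-3}-(r^2+1)^{-3/2}\big).$$
It is strictly decreasing on every interval where $\dot r>0$.

Let $\mathcal E$ be the set of $(v,G)$ for which the solution with $\theta=0$ has $E\ge0$ throughout its forward interval of existence. Its complement is open, so $\mathcal E$ is closed in $(0,\infty)\times\mathbb R$. Let $\mathcal P\subset\mathcal E$ be the subset where this solution is parabolic in the future. By (6), points of $\mathcal P$ give even homoclinic solutions.

**Lemma 4.**

**(a)** *If $(v,G)\in\mathcal E$, the solution with $\theta=0$ exists for all $t\ge0$. It has $E>0$, $\dot r>0$ for $t>0$, and $r\to\infty$.*

**(b)** *On $\mathcal E$ we have $v^2(G^2+v^2)\ge4$. If $v\ge4$, then $(v,G)\in\mathcal E\setminus\mathcal P$.*

*Proof.* Suppose that $E\ge0$ on $[0,T]$. On this interval $J=r^2/2$ satisfies $\dot J(0)=0$ and
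$$\ddot J=|\dot q|^2-\frac{r^2}{D^3}\ge\frac{2}{\sqrt{r^2+1}}-\frac{r^2}{D^3}.$$
If $r\ge1$, the right side is at least $(\sqrt2-1)/r>0$. If $r\le1$ and $t\le2$, it is at least
$$\sqrt2-\max_{r\ge0}\frac{r^2}{(r^2+1/4)^{3/2}}=\sqrt2-\frac4{3\sqrt3}>\frac12 .$$
So $r$ increases up to time $\min(T,2)$. If $T\ge2$ then $r(2)>1$, since otherwise the second bound would give $J(2)>1$, that is, $r(2)^2>2$. From then on the first bound applies, and $r$ keeps increasing. Thus
$$\ddot J>0\quad\text{and}\quad D\ge\max(r,\tfrac12)\qquad\text{on }[0,T]. \tag{7}$$

On $\mathcal E$, (7) gives global existence, $\dot r>0$ and $r\to\infty$. Then $E$ is strictly decreasing and nonnegative, hence positive. This proves (a).

The first claim in (b) is the inequality $E(0)\ge0$. Now let $v\ge4$. We have $\frac{d}{dt}\frac12|\dot q|^2=-r\dot r/D^3$. By (7), as long as $E\ge0$ the total loss of kinetic energy is at most
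$$\int_0^\infty\max(r,\tfrac12)^{-2}\,dr=4 .$$
So $E\ge8-4-1=3$ as long as $E\ge0$, and hence forever. Since $E\to0$ on a parabolic solution, (b) follows. $\square$

Fix $(v_*,G_*)\in\mathcal E$ and apply Lemma 3 with $G_0>|G_*|$. Take any $N\in2\pi\mathbb N$ with $r(N;0,v_*,G_*)>R$. The excess over the escape velocity at time $N$,
$$\psi(\theta,v,G)=\dot r(N;\theta,v,G)-V\big(r(N;\theta,v,G),\,G\big),$$
is analytic near $(0,v_*,G_*)$.

Call a point $(v,G)\in\mathcal P$ *degenerate* if $\partial_\theta r(t;0,v,G)\to0$ as $t\to+\infty$.

**Lemma 5.** *Near $(v_*,G_*)$, with $\psi$ and its derivatives evaluated at $\theta=0$:*

**(a)** *$\mathcal E=\{\psi\ge0\}$ and $\mathcal P=\{\psi=0\}$. In particular, $\mathcal P$ is closed in $\mathcal E$.*

**(b)** *A point of $\mathcal P$ is degenerate if and only if $\psi_\theta=0$. In that case $\psi_v\ne0$.*

*Proof.* By periodicity, Lemma 3 applies with initial time $N$.

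(a) If $\psi<0$, then $\dot r$ does not stay positive, so $(v,G)\notin\mathcal E$ by Lemma 4(a). If $\psi\ge0$, then on $[N,\infty)$ the radius increases to infinity and $E$ decreases to a nonnegative limit. On $[0,N]$ we have $E>0$ by Lemma 4(a) and continuity. So $(v,G)\in\mathcal E$, and the solution is parabolic exactly when $\psi=0$.

(b) By Lemma 3(b), $\psi_\theta=0$ if and only if $\partial_\theta r\to0$, and $\psi_v=0$ if and only if $\partial_vr\to0$. The decaying Jacobi fields form a line, so it remains to check that these two fields are independent.

For $G\neq0$, their initial data at $t=0$ are $(0,-\ddot r(0))$ and $(-|G|/v^2,0)$, and $\ddot r(0)>0$ by (7). For $G=0$, we have $q=(0,x)$ with $r=x$ for $t>0$. The initial data of $\partial_\theta x$ and $\partial_vx$ are $(-v,0)$ and $(0,1)$. $\square$

## 4. Degeneracy is exceptional

Define
$$\mathcal C=\{G\in\mathbb R:\ \text{some }(v,G)\in\mathcal P\text{ is degenerate}\}.$$

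**Lemma 6.** $0\notin\mathcal C$.

*Proof.* Let $(v,0)\in\mathcal P$ and write $q=(0,x)$. Then $x(0)=0$ and $\ddot x=F(x,t)=-x/D^3$, and $x$ is increasing and concave on $[0,\infty)$. Since $E\ge0$, we have $\dot x\ge1$ while $x\le\sqrt3$. Therefore
$$x(t)\ge\min(t,\sqrt3).$$

Suppose that the point is degenerate. Then $\xi=-\partial_\theta x/v$ satisfies
$$\ddot\xi=\frac{2x^2-\rho^2}{D^5}\,\xi,\qquad \xi(0)=1,\quad\dot\xi(0)=0,\quad \xi(+\infty)=0 .$$

*Step 1: $\xi$ is positive and nonincreasing, and $\dot\xi\to0$.*

The function $2x^2-\rho^2$ increases on $[0,\pi]$ and is positive for $t>1/\sqrt2$. So it changes sign exactly once, at some $t_0\le1/\sqrt2$.

On $[0,t_0]$ we have $\rho\ge1-u^2/4\ge7/8$. The coefficient of $\xi$ thus lies in $[-\rho^{-3},0]\subset[-2,0]$. It follows that $\xi$ is concave there and $\xi\ge1-t^2>0$.

On $[t_0,\infty)$ the function $\xi^2$ is convex and tends to $0$, so it is nonincreasing. It cannot vanish, because it would then vanish identically. Thus $\xi$ is positive, nonincreasing and convex there, and $\dot\xi\to0$.

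*Step 2: $M(t):=-\int_0^tF_t(x(t'),t')\,dt'$ is positive for all $t>0$.*

By (3),
$$\dot M=\tfrac34\,k(x,\rho)\sin u,\qquad k(x,\rho)=\frac{x}{(x^2+\rho^2)^{5/2}} .$$
On each period $[2\pi m,2\pi m+2\pi]$, the function $M$ first increases and then decreases. It therefore suffices to show that its increment over each period is positive. Folding the period about its midpoint, this increment equals $\frac34\int_0^\pi \Delta_m\sin u\,dt$, where
$$\Delta_m(t)=k\big(x(2\pi m+t),\rho(t)\big)-k\big(x(2\pi m+2\pi-t),\rho(t)\big).$$

We have $\partial_xk=(\rho^2-4x^2)/D^7<0$ for $x>1/2$. Define $t_1\le1/2$ by $x(t_1)=1/2$. Then $\Delta_m>0$ on $(0,\pi)$ for $m\ge1$, and $\Delta_0>0$ on $(t_1,\pi)$.

Only $\Delta_0$ on $[0,t_1]$ remains. There, concavity gives $x(t)\ge t/(2t_1)$, and $D^5\le(5/4)^{5/2}<2$. Also $k(x(2\pi-t),\rho)\le x(2\pi-t)^{-4}\le1/9$. Hence
$$\Delta_0(t)\ge\frac{t}{4t_1}-\frac19>\frac{t-t_1/2}{4t_1}.$$
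Since $\sin u$ is nonnegative and increasing on $[0,t_1]$,
$$\int_0^{t_1}\Delta_0\sin u\,dt\ \ge\ \frac1{4t_1}\int_0^{t_1}\Big(t-\frac{t_1}2\Big)\sin u\,dt\ >\ 0 .$$

*Step 3: the Wronskian.*

Put $W=\ddot x\,\xi-\dot x\,\dot\xi$. Then $W(0)=0$, and $W(t)\to0$ as $t\to\infty$ by Step 1. Differentiating $\ddot x=F(x,t)$ gives $\dot W=F_t\,\xi=-\dot M\xi$. Therefore
$$-W(t)=\int_0^t\dot M\xi=M(t)\xi(t)+\int_0^tM\,|\dot\xi|. \tag{8}$$
By Steps 1 and 2, and because $\xi$ is not constant, the right side is bounded below by a positive constant for large $t$. This is a contradiction. $\square$

**Proposition 7.** *The set $\mathcal C$ has no accumulation point in $\mathbb R$.*

*Proof.* Let $(v_n,G_n)$ be degenerate points with $G_n\to G_*$ and $G_n\neq G_*$. By Lemma 4(b) we may assume that $v_n\to v_*\in(0,4]$. By Lemma 5, the limit $(v_*,G_*)$ lies in $\mathcal P$, and there $\psi_\theta=0$ and $\psi_v\ne0$.

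Near this point, $\mathcal P$ is therefore an analytic graph $v=v(G)$. The analytic function $\psi_\theta(0,v(G),G)$ vanishes at $G_n$ for all large $n$, so it vanishes identically near $G_*$. Thus $\mathcal C$ contains a neighbourhood of $G_*$.

The set of accumulation points of $\mathcal C$ is consequently open, closed, and contained in $\mathcal C$. By Lemma 6 it is not all of $\mathbb R$, so it is empty. $\square$

## 5. Proofs of the theorems

Fix $G\notin\mathcal C\cup\{0\}$ and drop it from the notation.

### Proof of Theorem 2

*The homoclinic solution.* Let
$$v_*=\inf\{v>0:\ [v,\infty)\times\{G\}\subset\mathcal E\}.$$
By Lemma 4(b) and the closedness of $\mathcal E$, we have $0<v_*\le4$ and $(v_*,G)\in\mathcal E$.

By Lemma 5(a), for any admissible $N$ the function $\psi(0,\cdot)$ is nonnegative just to the right of $v_*$. It is negative at points arbitrarily close to $v_*$ on the left. Being analytic, it has an isolated zero at $v_*$ and has the sign of $v-v_*$ nearby.

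So $h(t)=r(t;0,v_*)$ is an even homoclinic solution. Since $G\notin\mathcal C$, we have $\psi_\theta(0,v_*)\ne0$.

*A small rectangle.* We may assume that $1/\varepsilon>R$. Take any $N\in2\pi\mathbb N$ such that $h>1/\varepsilon$ and $0<\dot h<\varepsilon$ on $[N,\infty)$, and use it to define $\psi$. Write
$$z=(\theta,v),\qquad \bar z=(-\theta,v),\qquad a(z)=r(N;z).$$
Let $Q=[-\alpha,\alpha]\times[v_*-\beta,v_*+\beta]$. Choosing first $\beta$ and then $\alpha$ small, we arrange that:

- for $z\in Q$, we have $|r(t;z)-h(t)|+|\dot r(t;z)-\dot h(t)|<\varepsilon$ on $[-N,N]$;
- for $z\in Q$, we have $a(z)>1/\varepsilon$ and $0<\dot r(N;z)<\varepsilon$;
- $\psi_\theta\neq0$ on $Q$, and $\pm\psi>0$ on the sides $v=v_*\pm\beta$.

Put
$$A(z)=\psi(z)-\psi(\bar z),\qquad B(z)=\psi(z)+\psi(\bar z).$$
Then $A$ has opposite signs on the sides $\theta=\pm\alpha$, and $B$ has opposite signs on the sides $v=v_*\pm\beta$. Choose $\eta>0$ such that $|A|>2\eta$ on the first pair of sides and $|B|>2\eta$ on the second.

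By Lemma 3(c), there is $L>2N$ such that
$$|V_T(a(z),a(z'))-V(a(z))|\le\eta\qquad\text{for all } z,z'\in Q,\ T\ge L-2N. \tag{9}$$

*Matching.* Given the sequence $(t_j)$, put $T_j=t_{j+1}-t_j-2N\in2\pi\mathbb N$. For any choice of points $z_j\in Q$, define
$$r(t)=r(t-t_j;z_j)\qquad\text{for }|t-t_j|\le N.$$
Join consecutive pieces by the arc of Lemma 3(c) that goes from $a(z_j)$ to $a(\bar z_{j+1})$ in time $T_j$. By (6), the resulting function is continuous. By time reversal and uniqueness, the final velocity of this arc is $-V_{T_j}(a(\bar z_{j+1}),a(z_j))$.

The velocities therefore match at all junctions if
$$\psi(z_j)=e_j^+,\qquad\psi(\bar z_j)=e_j^-\qquad\text{for all }j, \tag{10}$$
where
$$e_j^+=V_{T_j}\big(a(z_j),a(\bar z_{j+1})\big)-V(a(z_j)),$$
$$e_j^-=V_{T_{j-1}}\big(a(\bar z_j),a(z_{j-1})\big)-V(a(\bar z_j)).$$

If $j$ is the last index, set instead $e_j^+=0$ or $e_j^+=\eta$, and continue the last piece forward in time. By Lemma 3(a), equation (10) then makes the future parabolic or hyperbolic, respectively. Treat $e_j^-$ in the same way if $j$ is the first index.

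Each $e_j^\pm$ is a continuous function of at most two of the unknowns, and $|e_j^\pm|\le\eta$ by (9). System (10) is equivalent to
$$A(z_j)-(e_j^+-e_j^-)=0,\qquad B(z_j)-(e_j^++e_j^-)=0 .$$
Whatever the other unknowns are, the first expression has opposite signs on $\theta_j=\pm\alpha$, and the second has opposite signs on $v_j=v_*\pm\beta$.

By Poincaré–Miranda, the equations for any finite set of indices can be solved, with the remaining $z_j$ held fixed. Each equation defines a closed subset of the compact space $\prod_jQ$. By the finite intersection property, all the equations have a common solution.

The resulting function $r$ solves (2) on $\mathbb R$ and has property 1. On each connecting arc it is concave, with $r>1/\varepsilon$ and $|\dot r|<\varepsilon$ at both ends, so these bounds hold throughout. On a terminal half-line, $r$ increases and $|\dot r|$ decreases away from the endpoint. This gives property 2. $\square$

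### Proof of Theorem 1

By Proposition 7, $\mathcal C$ has no accumulation point. Apply Theorem 2 with $1/\varepsilon>R$. The solutions it provides have bounded $\dot r$ and satisfy $r(t_j)<h(0)+\varepsilon$. The future type is selected as follows.

- **Parabolic or hyperbolic.** Take a sequence with a last term.
- **Bounded.** Take a sequence that is infinite to the right, with bounded gaps.
- **Oscillatory.** Take a sequence whose gaps tend to infinity as $j\to+\infty$. Then $\liminf r<\infty$. If $r\le K$ on a connecting arc, then $\ddot r\le-c_K<0$ and $|\dot r|<\varepsilon$ there, so the arc lasts at most $2\varepsilon/c_K$. Hence $\limsup r=\infty$.

The past type is selected independently in the same way. $\square$

## 6. Comparison with Theorem 1.5 of [10]

That theorem is phrased in terms of widely spaced times $l_j$, which are multiples of the period, and symbols $\sigma_j\in\{0,1\}$. Its intervals, whose endpoints are misprinted there, are
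$$I_j=\Big[\frac{l_{j-1}+l_j}2,\ \frac{l_j+l_{j+1}}2\Big].$$
The sequence $\sigma\equiv0$ corresponds to the orbit at infinity itself. For any other $\sigma$, apply Theorem 2 to the times $\{l_j:\sigma_j=1\}$. We obtain the following.

- If $\sigma_j=0$, then $r>1/\varepsilon$ on all of $I_j$.
- If $\sigma_j=1$, then $r$ is $\varepsilon$-close in $C^1$ to $h(\cdot-l_j)$ on the window $|t-l_j|\le N$, which can be taken arbitrarily long. On the rest of $I_j$, both solutions lie in $\{r>1/\varepsilon,\ |\dot r|<\varepsilon\}$. So they are $O(\varepsilon)$-close on all of $I_j$ in the coordinates $(1/r,\dot r)$, which [10] uses to define neighbourhoods of infinity.
- If only finitely many $\sigma_j$ are nonzero, $r$ can be chosen homoclinic.

The construction in [10, §6] likewise compares $r$ with $h$ on windows of fixed length. Closeness on all of $I_j$ has to be understood in coordinates such as these, because it is impossible in the coordinate $r$ when the gaps are long.

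To see this, take bumps at $0$ and $T$, and suppose that $|r-h|\le1$ on $[0,T/2]$. By (4), on $[T/4,T/2]$ we have $\ddot r-\ddot h=O(T^{-2})$, and hence $\dot r-\dot h=O(T^{-1})$. Since $\dot h(T/2)$ is positive and of order $T^{-1/3}$, this forces $\dot r(T/2)>0$ for large $T$. The same argument from the second bump forces $\dot r(T/2)<0$.
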